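# Pseudo-automorphisms of Point Blowups of $n$-space: Factorization and rigidity

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $P=(p_1,\dots,p_k)$ be distinct points of complex projective space ${\bf P}^n$, where $n\ge3$ and $k\ge n+2$, and let $\pi:X_P\to{\bf P}^n$ be their blowup. More generally, a *point blowup* is the result of blowing up $k$ points in succession, with infinitely near points allowed. A birational map is a *pseudo-isomorphism* if it contracts no hypersurface and its inverse contracts none. The basic example comes from the involution
$$J[x_0:\cdots:x_n]=[x_0^{-1}:\cdots:x_n^{-1}].\tag{0.1}$$
Suppose that $P$ is in linearly general position, and take $n+1$ of its points as the coordinate vertices. Then $J$ lifts to a pseudo-isomorphism $X_P\dashrightarrow X_{P'}$, which we call a *Cremona move*. Following Coble [Co], we say that a composition of Cremona moves, relabelings and linear maps is *regular*. Regular maps act on the Picard group through a Coxeter group $W$ of type $T_{2,n+1,k-n-1}$. We call $P$ *unnodal* if it stays in linearly general position under every sequence of moves. A very general configuration is unnodal.

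We ask whether there are any other pseudo-isomorphisms. In the plane there are not, by work of Noether and Nagata [N]. In higher dimension the question goes back to Kantor [Ka] and Coble, and it was raised again by Dolgachev and Ortland [DO]. See [BH] for its history, and for examples showing that some of the classical assertions are false as stated.

The proof in the plane rests on the invariance of the intersection form. For $n\ge3$ there is a $W$-invariant quadratic form (see [DO], [Mu]), and Noether-type inequalities are known for divisors and curves on which it takes prescribed values (see [DP], [DM]). The difficulty is that a pseudo-isomorphism has no evident reason to preserve this form. When $n=3$ it is preserved by flops, which suffices if $-K$ is nef. But $(-K)^3=64-8k$, so this fails from nine points on. We answer the question for unnodal configurations, for all $n$ and $k$:

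**Theorem 1.** *Let $P$ be unnodal, and let $X'$ be any point blowup of ${\bf P}^n$. If $f:X_P\dashrightarrow X'$ is a pseudo-isomorphism, then $X'=X_{P'}$ for an unnodal $P'$, and $f$ is regular. In particular, $f^*\in W$.*

The group $W$ is infinite exactly when
$$(n-1)(k-n-3)\ge4.\tag{0.2}$$
In this range we have:

**Theorem 2.** *If (0.2) holds and $P$ is very general, then the identity is the only pseudo-automorphism of $X_P$.*

The planar analogue is due to Hirschowitz [Hi]. The closest earlier result known to us is that of Gachet [Ga], who proved the case $(n,k)=(3,8)$ and showed that $W$ acts faithfully on configurations in ${\bf P}^3$. For biregular automorphisms, see [BC] and [S].

Pseudo-automorphisms with exponential degree growth were constructed in [PZ] and [BDK] by placing the points on the cuspidal curve
$$\gamma(s)=[1:s:\cdots:s^{n-1}:s^{n+1}].\tag{0.3}$$
A vector $a\in{\bf C}^k$ determines the configuration $P(a)=(\gamma(a_1),\dots,\gamma(a_k))$, and also a linear form on the root lattice of $W$ (see §4). For these manifolds we find the whole group:

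**Theorem 3.** *Suppose that (0.2) holds, that $\sum a_i\ne0$, and that $a$ vanishes on no root. Then $P(a)$ is unnodal, and $f\mapsto f^*$ is a bijection from the pseudo-automorphisms of $X_{P(a)}$ onto $\{w\in W:a\circ w\in{\bf C}^*a\}$.*

For points in special position we have a partial result. A pseudo-isomorphism is *crepant* if the two canonical divisors have the same pullback to a common resolution. Compositions of flops are crepant.

**Theorem 4.** *Let $f$ be a pseudo-isomorphism between arbitrary point blowups of ${\bf P}^n$. Then $f^*\in W$ if and only if $f^*$ preserves the quadratic form (1.2). This holds whenever $n=3$ and $f$ is crepant.*

We do not decide whether every pseudo-isomorphism in special position preserves the form. Theorems 1 and 4 have the following consequence for the dynamical degrees $\delta_p$:

**Theorem 5.** *Let $f$ be a pseudo-automorphism of a point blowup $X$. Suppose that $X=X_P$ with $P$ unnodal, or that $n=3$ and $f$ is crepant. Then $\delta_1(f)=\delta_{n-1}(f)$. If this number exceeds 1, it is a Salem number or a quadratic unit, and it is at least Lehmer's number $1.17628\ldots$.*

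A related setting appears in the work of Bedford and Kim [BK]. They remove the exceptional hypersurfaces of a map by blowing up. What remains of its bad behavior then has codimension two, and the map can be studied through its dual actions on classes of divisors and curves. In [BK] the map is given and the manifold is sought; here we fix the manifold and look for the maps. A general line misses the bad set, so it can be transported together with its normal bundle. Testing this normal bundle against a radial vector field gives an inequality which takes the place of the quadratic form.

In §1 we set up the action of $W$. The inequality is proved in §2 and is used in §3 to prove Theorem 1. In §4 we restrict to the curve (0.3) and prove Theorems 2 and 3, with one computation deferred to §A. Theorems 4 and 5 are proved in §5.

## §1. Cremona moves

Let $X$ be a point blowup. We identify $Pic(X)$ with the lattice $\Lambda$ whose basis consists of the hyperplane class $H$ and the total transforms $E_1,\dots,E_k$ of the exceptional divisors. The canonical class is
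$$K=-(n+1)H+(n-1)\sum E_i.\tag{1.1}$$
This basis is orthogonal for the form defined by
$$(H,H)=n-1,\qquad (E_i,E_i)=-1.\tag{1.2}$$
We set $\alpha_0=H-E_1-\cdots-E_{n+1}$, and $\alpha_i=E_i-E_{i+1}$ for $1\le i<k$. These classes have square $-2$ and are orthogonal to $K$. The group $W$ is generated by the reflections $r_i(Z)=Z+(Z,\alpha_i)\alpha_i$, and the *roots* are the $W$-translates of the $\alpha_i$.

Let $R$ be the lattice spanned by the $\alpha_i$. Then $W$ acts trivially on $\Lambda/R$. Its action on $R$ is the geometric representation of the Coxeter group $T_{2,n+1,k-n-1}$, and is therefore faithful (see [Hu, Chapter 5]).

If $D=dH-\sum m_iE_i$, we call $d$ the *degree* of $D$. We have
$$\deg r_0(D)=d+\big((n-1)d-m_1-\cdots-m_{n+1}\big).\tag{1.3}$$

**Lemma 1.1.** *Let $\psi:X\dashrightarrow Y$ be a birational map of projective manifolds, and suppose that $\psi^{-1}$ contracts no hypersurface. Then $\psi^{-1}$ is an open embedding outside a set of codimension at least 2.*

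*Proof.* Outside its indeterminacy locus, $\psi^{-1}$ is a birational morphism of manifolds. Its Jacobian vanishes only along contracted hypersurfaces, so it vanishes nowhere. An étale birational morphism is an open embedding. □

A pseudo-isomorphism $f$ is thus an isomorphism between complements of sets of codimension at least 2. As in [BK, §1], it follows that $f^*$ is compatible with composition. It also preserves $K$ and spaces of sections. If a complete curve $\Gamma$ lies in the set where $f$ is an isomorphism, then
$$f^*Z\cdot\Gamma=Z\cdot f(\Gamma).\tag{1.4}$$

Now let $P$ be in linearly general position, with $p_1,\dots,p_{n+1}$ as the coordinate vertices. The other points lie in the torus $\{x_0\cdots x_n\neq0\}$, on which $J$ is biregular. Further, $J$ exchanges the coordinate hyperplanes with the exceptional divisors over the vertices. So it lifts to a pseudo-isomorphism $X_P\dashrightarrow X_{P'}$, where
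$$P'=(p_1,\dots,p_{n+1},Jp_{n+2},\dots,Jp_k).$$
The pullback sends $H$ to $H+(n-1)\alpha_0$, sends $E_i$ to $E_i+\alpha_0$ for $i\le n+1$, and fixes the other $E_i$. Thus it equals $r_0$. The remaining $r_i$ are induced by relabelings.

**Lemma 1.2.** *A pseudo-isomorphism $f:X_P\dashrightarrow X_{P'}$ with $f^*=id$ is induced by a linear map which takes $p_i$ to $p_i'$ for all $i$.*

*Proof.* Since $f$ preserves the sections of $H$, it is linear. The class $E_i$ contains only one effective divisor, so $f$ takes the divisor over $p_i$ to the divisor over $p_i'$. □

Hence for unnodal $P$ and $w\in W$, there is a regular map $g_w:X_P\dashrightarrow X_{P\cdot w}$ with $g_w^*=w$, and $P\cdot w$ is determined up to projective equivalence. This is Coble's action of $W$ on unnodal configurations.

## §2. Quasi-lines

In this section $\pi:X\to{\bf P}^n$ is an arbitrary point blowup. A *quasi-line* (see [BBI]) is a smooth rational curve $\Gamma\subset X$ with normal bundle ${\cal O}(1)^{\oplus(n-1)}$. We will always require that $\Gamma$ not be contained in the exceptional locus of $\pi$. We write
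$$e=H\cdot\Gamma\ge1,\qquad \nu_i=E_i\cdot\Gamma\ge0.$$
Since $-K\cdot\Gamma=n+1$, equation (1.1) gives
$$\sum\nu_i=(n+1)c,\qquad\text{where } c:=\frac{e-1}{n-1}.\tag{2.1}$$

Projection from one of the points was used in [DM] to study rational curves on $X$. We use it in infinitesimal form.

**Lemma 2.1.** *Suppose that $p_1$ is a point of ${\bf P}^n$ itself. There is a sheaf map*
$$\rho:{\cal O}_X\Big(H+E_1-\sum_{j\ne1}E_j\Big)\to T_X$$
*whose image, off the exceptional locus, is the tangent direction of the lines through $p_1$.*

*Proof.* We may take $p_1=[1:0:\cdots:0]$ and blow it up first. The derivation $\partial/\partial x_0$ defines a map ${\cal O}(H)\to T_{{\bf P}^n}$. In the chart $x_0=1$, with coordinates $y_j$, it is given by $-\sum y_j\,\partial/\partial y_j$.

On the blowup of a point we use coordinates $y_1=u$ and $y_j=uz_j$ for $j>1$. Then
$$\frac{\partial}{\partial y_1}=\frac{\partial}{\partial u}-\frac1u\sum_{j>1}z_j\frac{\partial}{\partial z_j},\qquad \frac{\partial}{\partial y_j}=\frac1u\frac{\partial}{\partial z_j},\qquad \sum y_j\frac{\partial}{\partial y_j}=u\frac{\partial}{\partial u}.$$
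By the last formula, our field vanishes along the first exceptional divisor. By the other two, each later blowup introduces at most a simple pole along the new exceptional divisor. □

**Proposition 2.2.** *If $e>1$, then $\nu_i\le c$ for every $i$.*

*Proof.* If $p_j$ is infinitely near to $p_i$, then $E_i-E_j$ is effective and exceptional, so $\nu_j\le\nu_i$. It therefore suffices to treat a point of ${\bf P}^n$, say $p_1$.

The restriction of $\rho$ to $\Gamma$ is a nonzero map to $T_X|_\Gamma$ from a line bundle of degree $e+2\nu_1-\sum\nu_j$. Suppose that this degree is at least 2. Then the induced map to the normal bundle ${\cal O}(1)^{\oplus(n-1)}$ is zero, so $\rho$ is tangent to $\Gamma$. Thus $\pi(\Gamma)$ is a line through $p_1$. Since $\pi|_\Gamma$ is birational onto its image, we get $e=1$, contrary to hypothesis.

The degree is therefore at most 1, and (2.1) gives
$$2\nu_1\le (n+1)c-(e-1)=2c.\qquad\square$$

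We can now prove a Noether inequality which makes no reference to the form (1.2).

**Theorem 2.3.** *Let $\Gamma$ be a quasi-line with $e>1$. Let $D=dH-\sum m_iE_i$ be a class with $d>1$ and $D\cdot\Gamma=1$. Then the $n+1$ largest of the $m_i$ have sum greater than $(n-1)d$.*

*Proof.* We number the coefficients so that $m_1\ge m_2\ge\cdots$, and we set $m=m_{n+1}$. By (2.1) and the bounds $0\le\nu_i\le c$,
$$\begin{aligned}de-1=\sum m_i\nu_i&=\sum(m_i-m)\nu_i+(n+1)cm\\&\le c\sum_{i\le n+1}(m_i-m)+(n+1)cm=c\sum_{i\le n+1}m_i.\end{aligned}$$
Dividing by $c>0$, we find
$$\sum_{i\le n+1}m_i\ \ge\ (n-1)\Big(d+\frac{d-1}{e-1}\Big)>(n-1)d.\qquad\square$$

## §3. Unnodal configurations

We first prove a statement in which the map is allowed to contract hypersurfaces.

**Theorem 3.1.** *Let $P$ be unnodal, and let $\psi:X_P\dashrightarrow{\bf P}^n$ be a birational map whose inverse contracts no hypersurface. Then $\psi=\pi\circ g$ for a regular map $g:X_P\dashrightarrow X_{P'}$.*

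*Proof.* We use induction on the degree $d$ of the Cremona transformation $\varphi=\psi\circ\pi^{-1}$. If $d=1$, then $\varphi$ is linear, and we are done.

Suppose that $d>1$. Let $D=dH-\sum m_iE_i$ be the class of the strict transform in $X_P$ of a general hyperplane of the target. By Lemma 1.1, a general line $L$ lies in an open set on which $\psi^{-1}$ is an open embedding. Hence $\Gamma=\psi^{-1}(L)$ is a quasi-line, and $D\cdot\Gamma=1$. The number $e=H\cdot\Gamma$ is the degree of $\varphi^{-1}$, so $e>1$.

By Theorem 2.3, we may relabel the points so that
$$m_1+\cdots+m_{n+1}>(n-1)d.$$
Since $P$ is unnodal, the Cremona move $g_1:X_P\dashrightarrow X_{P_1}$ centered at $p_1,\dots,p_{n+1}$ is defined, and $P_1$ is unnodal. The map $\psi\circ g_1^{-1}$ again satisfies the hypothesis, because $g_1$ is a pseudo-isomorphism. It pulls a general hyperplane back to the class $r_0(D)$, whose degree is less than $d$ by (1.3). This completes the induction. □

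*Proof of Theorem 1.* Let $\pi':X'\to{\bf P}^n$ be the blowdown. Theorem 3.1 applies to $\pi'\circ f$ and gives a regular map $g:X_P\dashrightarrow X_{P'}$ with $\pi'\circ f=\pi\circ g$.

Thus $f\circ g^{-1}$ is a pseudo-isomorphism which commutes with the projections to ${\bf P}^n$. It matches the exceptional prime divisors of $X_{P'}$ with those of $X'$, preserving their images in ${\bf P}^n$. These images are the distinct points $p_i'$. So exactly one center of $X'$ lies over each $p_i'$, and there are no other centers. It follows that $X'=X_{P'}$ and $f=g$. □

**Corollary 3.2.** *If $P$ is unnodal, then $f\mapsto f^*$ is a bijection from the pseudo-automorphisms of $X_P$ onto the set of $w\in W$ for which $P\cdot w$ is projectively equivalent to $P$.*

*Proof.* By Theorem 1, $f^*$ belongs to this set. Every element of the set is realized by $g_w$ followed by a linear map. A linear map which fixes $n+2$ points in general position is the identity, so injectivity follows from Lemma 1.2. □

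## §4. Points on a cuspidal curve

Here we compute the stabilizer in Corollary 3.2 by restricting to an invariant curve. This device, and Lemma 4.1, come from [M2], [PZ] and [BDK]; we include the calculation to fix the normalization.

Let $C$ be the closure of the curve (0.3). Hyperplanes correspond to elements of the space ${\cal P}_n$ of polynomials of degree at most $n+1$ which have no $s^n$ term. Hence $n+1$ distinct points $\gamma(a_i)$ lie on a hyperplane exactly when their parameters have sum zero.

We regard $a\in{\bf C}^k$ as the linear form on $R$ given by $a(dH-\sum m_iE_i)=-\sum m_ia_i$. With $\sigma=a_1+\cdots+a_{n+1}$, we have
$$a(\alpha_0)=-\sigma,\qquad a(\alpha_i)=a_i-a_{i+1}.$$
This identifies ${\bf C}^k$ with ${\rm Hom}(R,{\bf C})$.

**Lemma 4.1.** *If $a$ vanishes on no root, then $P(a)$ is unnodal, and $P(a)\cdot w=P(a\circ w)$ up to projective equivalence for all $w\in W$.*

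*Proof.* The hypothesis shows that the $a_i$ are distinct and that no $n+1$ of them have sum zero. So $P(a)$ is in linearly general position.

For $i\le n+1$, the hyperplane through the points $\gamma(a_j)$ with $j\le n+1$, $j\ne i$, corresponds to the polynomial $(s+\sigma-a_i)\prod_{j\ne i}(s-a_j)$. Using these hyperplanes as coordinates, we may write $C$ as
$$s\mapsto\Big[\frac{s+\sigma-a_i}{s-a_i}\Big]_{1\le i\le n+1}.\tag{4.1}$$
Let us set
$$\tau=\frac{n-1}{n+1}\,\sigma,\qquad s'=s+\tau,\qquad a_i'=a_i-\sigma+\tau\quad(i\le n+1).$$
Then $\sigma':=a_1'+\cdots+a_{n+1}'=-\sigma$, and
$$\frac{s-a_i}{s+\sigma-a_i}=\frac{s'+\sigma'-a_i'}{s'-a_i'}.$$
Thus $J$ takes (4.1) to a curve of the same form. The new configuration is $P(a')$, where $a_j'=a_j+\tau$ for $j>n+1$.

Evaluating on the $\alpha_i$, we see that $a'=a\circ r_0$. The corresponding statement for relabelings is clear. Since $a\circ w$ again vanishes on no root, the Lemma follows by induction on the length of $w$. □

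*Proof of Theorem 3.* By Lemma 4.1 and Corollary 3.2, we need to know when $P(a\circ w)$ is projectively equivalent to $P(a)$. By Lemma A.1, this happens exactly when $a\circ w\in{\bf C}^*a$. □

*Proof of Theorem 2.* If the $a_i$ are linearly independent over ${\bf Q}$, then $a$ satisfies the hypotheses of Theorem 3. Such vectors are Zariski dense in ${\bf C}^k$.

Consider a fixed word in the generators of $W$. The configurations which stay in linearly general position along this word form a Zariski open set, and it is nonempty by Lemma 4.1. There are countably many words, so a very general $P$ is unnodal.

Now let $w\ne1$. We claim that $w$ is not a scalar on $R$. Such a scalar would be $\pm1$, and $+1$ is excluded by faithfulness. An element of $W$ makes only finitely many positive roots negative. By (0.2) there are infinitely many roots, so $-1$ is excluded too.

We may therefore choose $a$ with ${\bf Q}$-independent entries such that $a\circ w\notin{\bf C}^*a$. By Lemmas 4.1 and A.1, $P(a)\cdot w$ is not equivalent to $P(a)$. Equivalence of $P\cdot w$ with $P$ is a closed condition on the open set associated with a word for $w$: we send the first $n+2$ points of each configuration to the standard frame and compare the remaining points. So this condition fails for general $P$. Since $W$ is countable, a very general $P$ has trivial stabilizer, and Corollary 3.2 applies. □

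## §5. Points in special position

Cremona moves need not be available on an arbitrary point blowup. We avoid this problem by deforming the quasi-line to an unnodal configuration.

**Lemma 5.1.** *Let $\Gamma$ be a quasi-line on a point blowup $X$. For each $w\in W$ there is a quasi-line $\Gamma_w$ on some point blowup such that $Z\cdot\Gamma_w=wZ\cdot\Gamma$ for all $Z\in\Lambda$.*

*Proof.* Point blowups with $k$ centers form a smooth projective family over a smooth irreducible base. This base is constructed inductively: the total space for $j$ centers is the base for $j+1$ centers. The classes $H$ and $E_i$ extend to the whole family.

Since $H^1(\Gamma,N_\Gamma)=0$, the relative Hilbert scheme is smooth over the base at $[\Gamma]$. Being a quasi-line is an open condition. So for some unnodal $P$, the manifold $X_P$ contains a quasi-line with the same intersection numbers as $\Gamma$.

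A general deformation $\Gamma'$ of this free rational curve avoids any given set of codimension 2 and is not contained in any given hypersurface [Ko, II.3.7]. We may thus take $\Gamma_w=g_w(\Gamma')$ and apply (1.4). □

*Proof of Theorem 4.* Elements of $W$ preserve the form. Conversely, suppose that $f:X\dashrightarrow X'$ is a pseudo-isomorphism and that $f^*$ is an isometry. Let $D=f^*H$, and let $\Gamma\subset X$ be the preimage of a general line $L\subset X'$. Since $Z\cdot L=(Z,H)/(n-1)$, equation (1.4) gives $Z\cdot\Gamma=(Z,D)/(n-1)$. Setting $D_w=w^{-1}D$, we have
$$Z\cdot\Gamma_w=\frac{(Z,D_w)}{n-1}\qquad\text{for all }Z\in\Lambda.\tag{5.1}$$
In particular, $\deg D_w=H\cdot\Gamma_w\ge1$, and $D_w\cdot\Gamma_w=1$.

Choose $w$ so that $\deg D_w$ is minimal. If this degree were greater than 1, then by Theorem 2.3 and (1.3) we could lower it by a permutation followed by $r_0$. So it equals 1. By (2.1), $E_i\cdot\Gamma_w=0$ for all $i$, and then (5.1) gives $D_w=H$.

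The isometry $w^{-1}f^*$ now fixes $H$, so it acts on the $E_i$ as a signed permutation. It also fixes $K$, so all the signs are positive. Thus $f^*\in W$.

Finally, let $n=3$ and let $f$ be crepant. In this dimension $(Z,Z)=-\frac12Z^2\cdot K$. Let $p:Y\to X$ and $q:Y\to X'$ be a common resolution, with $p^*K_X=q^*K_{X'}$. If $Z=f^*Z'$, then $F=p^*Z-q^*Z'$ is represented by a divisor which is exceptional for both $p$ and $q$. By the projection formula,
$$Z^2\cdot K_X-Z'^2\cdot K_{X'}=F\cdot p^*Z\cdot p^*K_X+F\cdot q^*Z'\cdot q^*K_{X'}=0.$$
So $f^*$ is an isometry. □

*Proof of Theorem 5.* By Theorem 1 or Theorem 4, $w=f^*$ belongs to $W$. Since $(f^j)^*=w^j$ for all $j\in{\bf Z}$, the numbers $\delta_1(f)$ and $\delta_{n-1}(f)=\delta_1(f^{-1})$ are the spectral radii of $w$ and $w^{-1}$. For an isometry of a lattice of signature $(1,k)$ these are equal, and their common value is 1, a quadratic unit, or a Salem number.

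This value is also the spectral radius on $R$, since $W$ acts trivially on $\Lambda/R$. McMullen [M1] proved that in the geometric representation of any Coxeter group, a spectral radius greater than 1 is at least Lehmer's number. □

**Remark.** Theorem 3.1 does not extend to arbitrary point blowups. Consider the map
$$\varphi[x]=[x_0^2x_1^3x_2:x_0x_1^4x_2:x_1^6:x_0^4x_2x_3],$$
whose inverse is
$$\varphi^{-1}[y]=[y_0^4y_2:y_0^3y_1y_2:y_0^2y_1^3:y_1^3y_2y_3].$$
The inverse contracts three planes, which correspond to the monomial valuations with weights $(4,3,2,0)$, $(0,1,3,3)$ and $(1,1,0,1)$. These are extracted by 3, 3 and 1 point blowups, respectively. On the resulting manifold, $\varphi$ induces a map to ${\bf P}^3$ whose inverse contracts no hypersurface.

A regular map and its inverse both have degree $(wH,H)/(n-1)$, whereas here the degrees are 6 and 5. The induced map does contract hypersurfaces, so this example leaves open the question stated after Theorem 4.

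## §A. Appendix: Recovering the parameters from the points

**Lemma A.1.** *Suppose that (0.2) holds. Let $a,a'\in{\bf C}^k$ each have distinct entries, and let $\sum a_i\ne0$. Then $P(a)$ and $P(a')$ are projectively equivalent, as ordered configurations, if and only if $a'\in{\bf C}^*a$.*

*Proof.* The substitution $s\mapsto\mu s$ is induced by a diagonal linear map, which gives one implication. For the other, let $g$ be a linear map with $g(\gamma(a_i))=\gamma(a_i')$ for all $i$.

(i) *Case $k\ge2n+2$.* If $q$ is a quadratic form, then $q(\gamma(s))$ has degree at most $2n+2$ and has no $s^{2n+1}$ term. If this polynomial is nonzero and vanishes at all the $a_i$, then $k=2n+2$ and $\sum a_i=0$. So every quadric through $P(a)$ contains $C$.

Applying this to $q\circ g$, we see that $g(C)$ lies on every quadric which contains $C$. In the chart $x_0\ne0$, the curve $C$ is cut out by the quadrics
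$$x_0x_{j+1}=x_1x_j\quad(1\le j\le n-2),\qquad x_0x_n=x_2x_{n-1}.$$
Since $g(C)$ meets this chart, $g(C)=C$. The map $g$ fixes the cusp at $s=\infty$, so it acts on the parameter as $s\mapsto\mu s+\beta$. The parameters of a general hyperplane section have sum zero, so $\beta=0$. Thus $a'=\mu a$.

The same argument applies in the plane when $k\ge9$, with cubics in place of quadrics. Indeed, a cubic form restricts to a polynomial of degree at most 9 with no $s^8$ term, and $C$ is itself a cubic.

(ii) *Case $k\le2n+1$.* We use Gale duality, in the form due to Goppa (see [EP]). Let $V_n(a)\subset{\bf C}^k$ be the $(n+1)$-dimensional space obtained by evaluating ${\cal P}_n$ at the $a_i$. Two configurations are projectively equivalent exactly when their spaces differ by an invertible diagonal matrix. We set
$$n'=k-n-2,\qquad \Sigma=\sum a_i,\qquad b_i=a_i-\frac{\Sigma}{n'+1},\qquad F(s)=\prod(s-a_i).$$
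For $A\in{\cal P}_n$ and $B\in{\cal P}_{n'}$, the polynomial
$$G(s)=A(s)\,B\Big(s-\frac{\Sigma}{n'+1}\Big)$$
has the form $\lambda(s^k-\Sigma s^{k-1})+O(s^{k-2})$. Thus $G-\lambda F$ has degree at most $k-2$, and the residue theorem gives
$$\sum_i \frac{A(a_i)B(b_i)}{F'(a_i)}=0.$$
Comparing dimensions, we see that $V_n(a)^\perp$ and $V_{n'}(b)$ differ by an invertible diagonal matrix. The same holds for $a'$ and the corresponding vector $b'$. Hence $P(b)$ and $P(b')$ are projectively equivalent in ${\bf P}^{n'}$.

Now $\sum b_i=(1-k/(n'+1))\Sigma\ne0$. By (0.2), $n'\ge2$, and if $n'=2$, then $k\ge9$. If $n'\ge3$, then $k\le2n+1$ gives $k\ge2n'+3$. In either event, Case (i) applies in ${\bf P}^{n'}$ and gives $b'=\mu b$. The map $a\mapsto b$ is linear and invertible, so $a'=\mu a$. □
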